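\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calX}{\mathcal X}
\newcommand{\calE}{\mathcal E}
\newcommand{\ttt}{\mathsf t}
\newcommand{\tz}{\widetilde\zeta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{Nonexistence from smooth data for generalized surface quasi-geostrophic equations with singular velocities}
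\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\rd_t\theta+\nabla^\perp\Gamma\theta\cdot\nabla\theta=0$ on $\bbT^2$, $\bbT\times\bbR$ and $\bbR^2$, where the symbol of $\Gamma$ tends to infinity. For $\Gamma=\brk{D}^\beta$ with any $\beta>0$, and for $\Gamma=\log^b(10+\brk{D})$ with any $b>1$, we show that there are small, compactly supported $C^\infty$ (even Gevrey) data with no local solution in a fixed Sobolev space. The restriction $b>1$ is sharp. We also show that, for every singular multiplier and all large $s$, Baire generic data in $H^s$ have no local $H^s$ solution. This settles the problem of nonexistence on $\bbT^2$ and $\bbR^2$ posed by Chae, Jeong and Oh. The main new ingredient is a singular approximate solution of the adjoint linearized equation. It lives on the stable manifold of a saddle point and detects the small part of a wave that escapes to infinite frequency.
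\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Generalized SQG equations with singular multipliers}

Let $\Omega$ be $\bbT^2$, $\bbT\times\bbR$ or $\bbR^2$, where $\bbT=\bbR/2\pi\mathbb Z$. We consider the Cauchy problem
\begin{equation}\label{eq:sqg}
\rd_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\Gamma\theta,\qquad \theta|_{t=0}=\theta_0,
\end{equation}
where $\nabla^\perp=(-\rd_2,\rd_1)$ and $\Gamma$ is a Fourier multiplier with symbol $\gamma$. The choices $\Gamma=|D|^{-2}$ and $|D|^{-1}$ give the Euler and SQG equations. For $\Gamma=|D|^\beta$ with $-2\le\beta<0$, smooth data have local smooth solutions (see \cite{CCCGW}), and the nonexistence results \cite{JK,CLM} concern critical or lower regularity.

The multiplier is called \emph{singular} if $\gamma(\xi)\to\infty$ as $|\xi|\to\infty$. Examples include Ohkitani's logarithmic model, a reduction of electron magnetohydrodynamics ($\Gamma=|D|$) and the large-scale quasi-geostrophic model ($\Gamma=\Delta$). The following is known in this regime.

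\begin{itemize}
\item \textbf{Norm inflation.} Chae, Jeong and Oh \cite[Theorem 1.1]{CJO} proved on $\bbT^2$ and $\bbT\times\bbR$ that suitable smooth data, small in $H^s$, either have no $H^{s'}$ solution or have one that becomes large in a short time. For $\gamma=\brk\xi^\beta$ they require $s'>3+\frac32\beta$. In addition they require $s'=s$ if $\beta>1$, and $s'>(1-\beta)s+\frac12\beta^2$ if $\beta<1$. For powers of the logarithm they require $s'=s>3$.
\item \textbf{Nonexistence.} On $\bbT\times\bbR$ they also constructed data in $H^s$ with no $H^s$ solution \cite[Theorem 1.2]{CJO}. Nonexistence on $\bbT^2$ and $\bbR^2$, Gevrey illposedness, and sharpness of the range of exponents in their linear result are listed as open in \cite[Section 1.8]{CJO}. For the Hall and electron MHD systems, Jeong and Oh proved nonexistence with data and solutions in the same Sobolev space \cite{JO1,JO2}.
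\item \textbf{Wellposedness with loss.} For $\gamma=\log(10+|\xi|)$, Chae, Jeong, Na and Oh \cite[Theorem A]{CJNO} proved that data in $H^{s_0}$, $s_0>4$, have a local solution in $H^{s(t)}$, where $s(t)$ is continuous and $s(0)=s_0$. They remark that this extends to radial symbols with $\gamma\lesssim\log(10+|\xi|)$.
\end{itemize}
These results leave open whether \emph{smooth} data can be solved for when $\gamma$ grows faster than the logarithm.

\subsection{Rough statement of the results}

For the standard families of symbols, the answer is negative.

\begin{theorem}\label{thm:rough}
Let $\Omega$ be $\bbT^2$, $\bbT\times\bbR$ or $\bbR^2$, and let $\gamma,\sigma,s'$ be as in a row of the table.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Multiplier & Gevrey index of the data & Regularity of the solution\\
\hline
$\brk\xi^\beta$, $\beta>1$ & $\sigma>1$ & $s'>\max\{3+\beta,1+\frac32\beta\}$\\
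$\brk\xi$ & $\sigma>2$ & $s'>4$\\
$\brk\xi^\beta$, $0<\beta<1$ & $\sigma>1$ & $s'\ge14$\\
$\log^b(10+\brk\xi)$, $b>1$ & $\sigma>1$ & $s'\ge14$\\
\hline
\end{tabular}
\end{center}
Then there exist $\theta_0\in C_c^\infty(\Omega)$, arbitrarily small in the Gevrey class $G^\sigma$ and hence in any $H^s$, for which \eqref{eq:sqg} has no solution in $L^\infty([0,\delta];H^{s'})$ for any $\delta>0$.
\end{theorem}

By \cite{CJNO}, the conclusion is false for logarithmic growth. For the exponents in the table, no relation between $s$ and $s'$ is needed, so the restrictions of this kind in \cite{CJO} are not sharp. When the data are only in $H^s$, every singular multiplier is covered and nonexistence is typical (Theorem~\ref{thm:A}).

\subsection{Main results}

\noindent\textbf{Assumptions on $\Gamma$.} The symbol $\gamma$ is smooth, even and positive. For some $\beta>0$:
\begin{enumerate}
\item[(A1)] $|\rd^\alpha\gamma(\xi)|\lesssim_\alpha\brk\xi^{-|\alpha|}\gamma(\xi)$ for every $\alpha$;
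\item[(A2)] $1\lesssim\gamma(\eta)/\gamma(\xi)\lesssim(\brk\eta/\brk\xi)^\beta$ whenever $|\xi|\le|\eta|$;
\item[(A3)] $\gamma(\xi)\to\infty$ as $|\xi|\to\infty$.
\end{enumerate}
The assumptions of \cite{CJO} imply these, with $\beta$ equal to the exponent $\beta_0$ there. On $\bbT^2$ the symbol may be changed near $\xi=0$, so $|\xi|^\beta$ is included. We write
\[
\gamma(r)=\gamma(r,0),\qquad k=1/\gamma,\qquad s_\beta=\max\{3+\beta,\,1+\tfrac32\beta\}.
\]
A function $F$ is \emph{almost increasing} if $F(r)\lesssim F(r')$ for $1\le r\le r'$.

\medskip
\noindent\textbf{Spaces of data.} Let $O\subset\Omega$ be open and nonempty, with $O\ne\bbT^2$. For $s\le\infty$, let $H_0^s(O)$ be the closure of $C_c^\infty(O)$ in $H^s(\Omega)$. For $\sigma>1$, let $\mathcal D^\sigma(O)$ consist of those $f\in C_c^\infty(O)$ with $\nrm{\rd^\alpha f}_{L^\infty}\lesssim_L L^{-|\alpha|}(\alpha!)^\sigma$ for every $L>0$. This is an algebra that contains cutoff functions. Let $G_0^\sigma(O)$ be its completion in the norm $\sup_\alpha(\alpha!)^{-\sigma}\nrm{\rd^\alpha f}_{L^2}$.

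Data and solutions are real valued. A \emph{local $H^{s'}$ solution} is a distributional solution in $L^\infty([0,\delta];H^{s'})$ for some $\delta>0$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\begin{maintheorem}[Generic nonexistence]\label{thm:A}
Assume (A1)--(A3), and let $s>s_\beta$. Then a generic $\theta_0\in H^s(\Omega)$ has no local $H^s$ solution.
\end{maintheorem}

\begin{maintheorem}[Nonexistence from smooth data]\label{thm:B}
Assume (A1)--(A3). In each of the following cases, a generic $\theta_0\in\calX$ has no local $H^{s'}$ solution.
\begin{enumerate}
\item[(i)] $\gamma(r)/r$ is almost increasing, $s'>s_\beta$, and $\calX$ is $H_0^s(O)$ with $s'\le s\le\infty$ or $G_0^\sigma(O)$ with $\sigma>2$.
\item[(ii)] $\gamma(r)/r^p$ is almost increasing for some $p>1$, $s'>s_\beta$, and $\calX=G_0^\sigma(O)$ with $\sigma>1$.
\item[(iii)] $\beta<1$, $\gamma(r)/\log r\to\infty$, $s'=14$, and $\calX=H_0^s(O)$ with $14\le s\le\infty$.
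\item[(iv)] $\beta<1$, $\int_1^\infty\frac{\ud r}{r\gamma(r)}<\infty$, $s'=14$, and $\calX=G_0^\sigma(O)$ with $\sigma>1$.
\end{enumerate}
\end{maintheorem}

Theorem~\ref{thm:rough} follows by taking $O$ to be a small ball. If $\Omega$ is not compact, one may also take $O=\Omega$. For logarithmic and iterated logarithmic symbols, $\beta$ can be any positive number, so Theorem~\ref{thm:A} holds for all $s>3$.

\begin{remark}
The proofs show that the data with a solution on $[0,1/n]$ of $H^{s'}$ norm at most $n$ form a closed nowhere dense set. Its complement therefore contains small $C_c^\infty$ data, which is norm inflation in the sense of \cite{CJO}. This recovers every case of \cite[Theorem 1.1]{CJO} except $\gamma=\brk\xi^\beta$ with $\beta<1$ and $s'<\min\{s,14\}$.
\end{remark}

\subsection{Toy models and key ideas}

This subsection is motivation only. In the Lagrangian coordinates of a solution, the linearized equation is to leading order $\rd_t\phi=X\Gamma\phi$, where $X=\nabla^\perp\theta_0\cdot\nabla$ does not depend on time. For quadratic $\theta_0$ this is a transport equation in the frequency $\xi$. The time needed to pass from frequency $\lambda$ to frequency $\Lambda$ is about
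\[
\frac1\lambda\int_\lambda^\Lambda\frac{\ud r}{\gamma(r)}\quad\text{for the shear }\theta_0=-\tfrac12y_2^2,
\qquad
\int_\lambda^\Lambda\frac{\ud r}{r\gamma(r)}\quad\text{for the saddle }\theta_0=y_1y_2 .
\]
The first is the toy model of \cite{CJO}. The second rate appears in a one-dimensional model in \cite[Section 1.3]{CJNO}.

The saddle is much faster, but a wave spreads along the unstable manifold. Most of it leaves the saddle by the time its frequency is $\lambda^2$. Only a small part, carried by the stable manifold $\{y_1=0\}$, continues to higher frequencies. To detect that part we use a test function whose leading term is the distribution $\delta(y_1)/(y_2+i0)$, which is annihilated by $X$. The test function must be continued along the stable manifold, where returning waves could cancel the signal. We prevent returns by making $\nabla\theta_0$ vanish to high order at both ends of that manifold.

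Several ingredients come from earlier work. Testing a solution against an approximate solution is the method of \cite{JO1,CJO}, applied to time-dependent backgrounds in \cite{JO2}. The energy $\nrm{\Gamma^{1/2}\phi}_{L^2}$ is that of \cite{CJO}. A footnote in \cite{CJNO} indicates that some Gevrey illposedness near shear flows is accessible by those methods. Proving nonexistence by Baire's theorem goes back at least to Lewy \cite{L}; see \cite{KO} for a recent use with dispersive equations. Here it replaces the superposition of infinitely many packets, which in \cite{CJO} requires an unbounded domain.

\subsection{Further open problems}

We do not treat analytic data, dissipation, or genericity in the whole of $C^\infty(\bbT^2)$. We have not tried to optimize the exponent $14$, or the condition $\sigma>2$ for $\gamma=\brk\xi$.

\subsection{Organization of the paper}

Section~\ref{sec:pre} derives the testing identity. Section~\ref{sec:wp} constructs wave packets, which suffice for Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(i),(ii). Section~\ref{sec:sep} constructs the singular test function. Section~\ref{sec:pf} proves the theorems.

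\section{Preliminaries}\label{sec:pre}

We write $\brk{f,g}=\int fg$, $\{f,g\}=\nabla^\perp f\cdot\nabla g$, and
\[
\nrm f_\pm=\nrm{\Gamma^{\pm1/2}f}_{L^2}
\]
on $\Omega$ or on $\bbR^2$. A small square around the origin of $\Omega$ is identified with a square in $\bbR^2$. A weight $W>0$ is \emph{temperate} if $W(\xi)\lesssim\brk{\xi-\eta}^NW(\eta)$ for some $N$.

\subsection{Commutator estimates}

\begin{lemma}\label{lem:cut}
Let $\zeta$ be smooth and supported in such a square, and let $W$ be temperate. Multiplication by $\zeta$ is bounded in the norm $\nrm{W\widehat f}_{L^2}$, from either of $\bbR^2,\Omega$ to either of them. If $|q|+\brk\xi|\nabla q|\lesssim k$ and $f$ is defined on $\bbR^2$, then
\begin{equation}\label{eq:cut}
\nrm{q(D)(\zeta f)-\zeta\,q(D)f}_+\lesssim\nrm{\brk D^{-1}f}_- ,
\end{equation}
where the first $q(D)$ and the norm on the left may be taken on $\Omega$. On $\bbR^2$, the same statements hold for a cutoff depending on one variable.
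\end{lemma}

\begin{proof}
The Fourier transform of $\zeta f$ is obtained by integrating $\widehat f(\eta)$ against the rapidly decreasing kernel $\widehat\zeta(\xi-\eta)$. The commutator carries the additional factor $q(\xi)-q(\eta)=O(k(\eta)\brk\eta^{-1}\brk{\xi-\eta}^N)$. Apply Schur's test.
\end{proof}

The next lemma is a variant of \cite[Proposition 2.1]{CJO}.

\begin{lemma}\label{lem:tr}
Let $\rho>2$, and let $u\in L^\infty([0,1];H^\rho)$ be divergence free, with flow $\Phi_t$. Put $U_tf=f\circ\Phi_t$. Suppose that $|\nabla W|\lesssim W/\brk\xi$ and $W(\xi)\lesssim W(\eta)\max\{1,\brk\xi/\brk\eta\}^\rho$. Then
\[
R_W=W(D)(u\cdot\nabla)W(D)^{-1}-u\cdot\nabla
\]
is bounded on $L^2$, and $U_t$, $U_t^{-1}$ are bounded in both norms $\nrm{W(D)^{\pm1}f}_{L^2}$.
\end{lemma}

\begin{proof}
The Fourier kernel of $R_W$ is bounded by $|\widehat u(\xi-\eta)|\,|\eta|\,|W(\xi)/W(\eta)-1|$. The product of the last two factors is $O(|\xi-\eta|)$ if $|\xi-\eta|\le|\eta|/2$, and $O(\brk{\xi-\eta}^\rho\brk\eta^{1-\rho})$ otherwise. Since $\brk\eta^{1-\rho}\in L^2$, Young's inequality bounds $R_W$. The energy estimate for the transport equation then gives the claim for $W$. The claim for $W^{-1}$ follows by duality, because $U_t^*=U_t^{-1}$.
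\end{proof}

\subsection{The generalized energy identity in Lagrangian coordinates}

Fix $s'>s_\beta$, and put $\rho=s'-1-\beta>\max\{2,\beta/2\}$. Define
\[
E_n=\{\theta_0:\ \text{\eqref{eq:sqg} has a solution with }\nrm\theta_{L^\infty([0,1/n];H^{s'})}\le n\}.
\]
Constants may depend on $n$. Let $\theta$ and $\theta+\phi$ be two such solutions. Let $u=\nabla^\perp\Gamma\theta\in L^\infty H^\rho$, and let $U_t$ be as above. Set
\[
X=\{\theta_0,\cdot\,\},\qquad K_t=U_t\Gamma^{-1}U_t^{-1},\qquad N=\{\phi,\Gamma\phi\}.
\]

\begin{proposition}\label{prop:id}
For $0\le t\le1/n$ we have
\begin{equation}\label{eq:stab}
\nrm{\phi(t)}_++\nrm{N(t)}_+\lesssim\nrm{\phi(0)}_+,\qquad
\nrm{(K_t-\Gamma^{-1})f}_+\lesssim t\nrm f_- .
\end{equation}
If $\theta_0\in H^\infty$, $T\le1/n$, $\psi\in C^1([0,T];H^{-\rho})$ and $X\psi\in L^\infty H^{-\rho}$, then
\begin{equation}\label{eq:id}
\brk{U_T\phi(T),\psi(T)}-\brk{\phi(0),\psi(0)}
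=\int_0^T\Big(\brk{U_t\Gamma\phi,\,K_t\rd_t\psi-X\psi}+\brk{U_tN,\psi}\Big)\,\ud t .
\end{equation}
\end{proposition}

\begin{proof}
Subtracting the two equations gives
\begin{equation}\label{eq:diff}
\rd_t\phi+u\cdot\nabla\phi=\{\theta,\Gamma\phi\}+N .
\end{equation}
Both terms on the right are orthogonal to $\Gamma\phi$. With $R=R_{\gamma^{1/2}}$, it follows that
\[
\tfrac12\tfrac{\ud}{\ud t}\nrm\phi_+^2=-\brk{\Gamma^{1/2}\phi,R\,\Gamma^{1/2}\phi},
\]
which bounds $\nrm\phi_+$. By symmetry and (A2),
\[
|\widehat N(\xi)|\lesssim\int_{|\eta|\le|\xi-\eta|}\gamma(\xi-\eta)\brk{\xi-\eta}\brk\eta\,|\widehat\phi(\xi-\eta)\widehat\phi(\eta)|\,\ud\eta .
\]
On this region, since $s'\ge1+\frac32\beta$,
\[
\gamma(\xi)^{1/2}\gamma(\xi-\eta)\brk{\xi-\eta}\brk\eta\lesssim\brk{\xi-\eta}^{s'}\brk\eta^{2+\beta-s'}\gamma(\eta)^{1/2}.
\]
As $s'>3+\beta$, Young's inequality gives $\nrm N_+\lesssim\nrm\phi_{H^{s'}}\nrm\phi_+$.

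Next, for $f_t=U_t^{-1}f$ and $g_t=U_t^{-1}g$,
\[
\tfrac{\ud}{\ud t}\brk{K_tf,g}=\brk{[u\cdot\nabla,\Gamma^{-1}]f_t,g_t}.
\]
The operator $\Gamma^{1/2}[u\cdot\nabla,\Gamma^{-1}]\Gamma^{1/2}=R+R^*$ is bounded on $L^2$. This proves \eqref{eq:stab}.

Finally, $U_t$ preserves Poisson brackets and $U_t\theta(t)=\theta_0$. Hence \eqref{eq:diff} becomes
\[
\rd_t(U_t\phi)=Xw+U_tN,\qquad w=U_t\Gamma\phi,\qquad U_t\phi=K_tw.
\]
The functions $w$, $Xw=U_t\{\theta,\Gamma\phi\}$ and $U_tN$ are bounded in $H^\rho$. By Friedrichs' mollification lemma, $\brk{Xw,\psi}=-\brk{w,X\psi}$. Pairing the equation with $\psi$ gives \eqref{eq:id}.
\end{proof}

\section{Degenerating wave packets}\label{sec:wp}

Throughout this section $\theta_0\in H^\infty$, and $\zeta$ is a real cutoff equal to $1$ near the origin. Let $g\ge0$ be smooth, and supported in $\{\frac12\le|\xi|\le2\}$ and in an open half-plane through the origin. Normalize $g$ so that the functions
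\begin{equation}\label{eq:p}
\widehat{p_\lambda}(\xi)=\lambda^{-1}g(\xi/\lambda),\qquad\varphi_\lambda=\zeta\Re p_\lambda
\end{equation}
satisfy $\nrm{p_\lambda}_{L^2(\bbR^2)}=1$. With constants independent of $g$,
\[
\nrm{\varphi_\lambda}_{H^s}\lesssim\lambda^s,\qquad\nrm{\varphi_\lambda}_+\lesssim\gamma(\lambda)^{1/2},\qquad\nrm{p_\lambda}_-\simeq\gamma(\lambda)^{-1/2}.
\]

\subsection{The testing argument}

\begin{definition}\label{def:wp}
Let $T=T_\lambda>0$ and $\Lambda=\Lambda_\lambda\in[\lambda,\infty]$. A family $\Psi=\Psi_\lambda\in C^1([0,T];\Gamma^{1/2}L^2(\bbR^2))$ is a family of \emph{packets with final frequency $\Lambda$} if:
\begin{itemize}
\item $\Psi(0)=p_\lambda$ and $\nrm{\Psi(t)}_-\le\nrm{p_\lambda}_-$;
\item $\widehat\Psi(T)$ vanishes on $\{|\xi|<\Lambda\}$;
\item with $\psi=\zeta\Psi$, as $\lambda\to\infty$,
\[
\calE:=T+\gamma(\lambda)^{1/2}\,T\sup_t\Big(T\nrm{\rd_t\Psi}_-+\nrm{\Gamma^{-1}\rd_t\psi-X\psi}_+\Big)\to0 .
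\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:test}
Suppose that $\theta_0\in E_n$ admits such a family. There is $C_*$, independent of $g$ and of the family, such that for all large $\lambda$,
\[
\theta_0+\epsilon\varphi_\lambda\in E_n\quad\Longrightarrow\quad|\epsilon|\le C_*\lambda^{-s'}(\Lambda/\lambda)^{\beta/2-s'} .
\]
If $\Lambda=\infty$, the conclusion is $\epsilon=0$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:id} with $\phi(0)=\epsilon\varphi_\lambda$. By \eqref{eq:stab} and Lemma~\ref{lem:tr}, the right side is $O(\calE|\epsilon|)$. Since $\int p_\lambda^2=0$, we have $\brk{\varphi_\lambda,\psi(0)}\to\frac12$. If $\Lambda=\infty$, then $\psi(T)=0$ and we are done.

Otherwise, split $\phi(T)$ at frequency $\Lambda/L$, where $L$ is a large constant. Put $e=\rho-\beta/2>0$. For the low frequencies use Lemma~\ref{lem:tr} with $W=\gamma^{1/2}\brk\xi^e$, and for the high frequencies use the $H^{s'}$ bound. This gives
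\[
|\brk{U_T\phi(T),\psi(T)}|\lesssim\Big(L^{-e}\nrm{\phi(T)}_++\gamma(\Lambda)^{1/2}(\Lambda/L)^{-s'}\Big)\nrm{p_\lambda}_-
\lesssim L^{-e}|\epsilon|+L^{s'}(\Lambda/\lambda)^{\beta/2}\Lambda^{-s'} .
\]
For $L$ large, the first term is absorbed.
\end{proof}

\subsection{Packets at a saddle and at a shear}

\begin{lemma}\label{lem:saddle}
Suppose that $\nabla\theta_0(0)=0$ and $\det\nabla^2\theta_0(0)<0$. For each $M\ge1$ there are $g$ and a family of packets with $\Lambda=M\lambda$.
\end{lemma}

\begin{proof}
Write $X=X_0+O(|y|^2)\cdot\nabla$ with $X_0=By\cdot\nabla$. The matrix $B$ is trace free with negative determinant, so $B^\top v=\nu v$ for some unit vector $v$ and some $\nu>0$. Solve $\Gamma^{-1}\rd_t\Psi=X_0\Psi$, that is,
\[
\rd_t\widehat\Psi+\gamma(\xi)B^\top\xi\cdot\nabla_\xi\widehat\Psi=0 .
\]
The flow preserves $k(\xi)\,\ud\xi$, so $\nrm\Psi_-$ is constant.

In the variables $\xi'=\xi/\lambda$ and $t'=\gamma(\lambda)t$, the vector field is $\frac{\gamma(\lambda\xi')}{\gamma(\lambda)}B^\top\xi'$. On the annulus $\{\frac14\le|\xi'|\le4M\}$ the scalar factor is bounded below and has bounded derivatives, uniformly in $\lambda$. The trajectory from $v$ therefore reaches $2Mv$ at a time $T\lesssim_M k(\lambda)$. Take $g$ supported in a small ball around $v$, with radius depending on $M$ but not on $\lambda$. Then the support of $\widehat\Psi$ stays in the annulus and ends in $\{|\xi'|\ge M\}$. Moreover,
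\[
|\rd_\xi^\alpha\widehat\Psi|\lesssim_M\lambda^{-1-|\alpha|},\qquad\nrm{\rd_t\Psi}_-\lesssim_M\gamma(\lambda)^{1/2}.
\]
Now
\begin{equation}\label{eq:err}
\Gamma^{-1}\rd_t\psi-X\psi=(\Gamma^{-1}\zeta-\zeta\Gamma^{-1})\rd_t\Psi-\zeta(X-X_0)\Psi-(X\zeta)\Psi .
\end{equation}
The last two terms are sums of cutoffs times $y_iy_j\rd_l\Psi$ or $y_i\Psi$. By Lemma~\ref{lem:cut}, all three terms are $O_M(\lambda^{-1}\gamma(\lambda)^{1/2})$ in $\nrm\cdot_+$. Hence $\calE\lesssim_M k(\lambda)+\lambda^{-1}\to0$.
\end{proof}

\begin{lemma}\label{lem:shear}
Suppose that $\theta_0=-\frac12y_2^2$ near $\supp\zeta$, and let $\supp g\subset(\frac12,1)^2$.
\begin{enumerate}
\item If $\gamma(r)/r$ is almost increasing and $0<\vartheta<\frac12$, there are packets with $\Lambda=\lambda\exp(\lambda^\vartheta)$.
\item If $\gamma(r)/r^p$ is almost increasing for some $p>1$, there are packets with $\Lambda=\infty$.
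\end{enumerate}
\end{lemma}

\begin{proof}
Here $X=X_0=y_2\rd_1$ near $\supp\zeta$. For $\xi_1>0$ put $S(\xi)=\xi_1^{-1}\int_0^{\xi_2}k(\xi_1,r)\,\ud r$. Define $G\in C_c^\infty((\frac\lambda2,\lambda)\times(0,\infty))$ by $G(\xi_1,S(\xi))=\widehat{p_\lambda}(\xi)$ and extension by zero. Set
\[
\widehat\Psi(t,\xi)=G(\xi_1,S(\xi)-t),\qquad T=\sup_{\lambda/2\le\xi_1\le\lambda}S(\xi_1,\Lambda).
\]
Then $k\,\rd_t\widehat\Psi=-\xi_1\rd_{\xi_2}\widehat\Psi$, which says that $\Gamma^{-1}\rd_t\Psi=X_0\Psi$. Also $\widehat\Psi(T)$ vanishes for $\xi_2<\Lambda$.

Since $k\,\ud\xi=\xi_1\,\ud\xi_1\ud S$, the norms $\nrm\Psi_-$ and $\nrm{\rd_t\Psi}_-$ never exceed their initial values. In particular $\nrm{\rd_t\Psi}_-\lesssim\gamma(\lambda)^{1/2}$. In \eqref{eq:err} the middle term vanishes, and
\[
(X\zeta)\Psi=(\rd_1\zeta)\,y_2\Psi=(\rd_1\zeta)\,\rd_1^{-1}\Gamma^{-1}\rd_t\Psi .
\]
Because $\xi_1\simeq\lambda$ on the support of $\widehat\Psi$, the error is $O(\lambda^{-1}\gamma(\lambda)^{1/2})$ in $\nrm\cdot_+$. Thus
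\[
\calE\lesssim T+T\gamma(\lambda)(T+\lambda^{-1}),\qquad T\lesssim k(\lambda)+\lambda^{-1}\int_\lambda^\Lambda k(r)\,\ud r .
\]
In the first case $T\lesssim\lambda^\vartheta k(\lambda)$, and in the second $T\lesssim k(\lambda)$. In both cases $k(\lambda)\lesssim\lambda^{-1}$, so $\calE\to0$.
\end{proof}

\section{A singular test function along a separatrix}\label{sec:sep}

\subsection{Setting and statement}

Let the multiplier in \eqref{eq:sqg} have $\beta<1$. Let $s'=14$ and $\theta_0\in E_n\cap H^\infty$. Each time derivative in \eqref{eq:sqg} costs $1+\beta<2$ space derivatives. Hence $\rd_t^ju$ is continuous in time with values in $C^{11-2j}$ for $0\le j\le5$. The flow, lifted to $\bbR^2$, therefore satisfies
\begin{equation}\label{eq:flow}
\rd_t^j\rd_y^\alpha D\Phi_t\ \text{ is bounded and continuous for }2j+|\alpha|\le12,\ |\alpha|\le10 .
\end{equation}

In the rest of this section, \textbf{$\gamma$ denotes any symbol satisfying (A1) and (A2) with $\beta<1$ and}
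\[
J:=\Big(1+\int_1^\infty\frac{\ud r}{r\gamma(r)}\Big)^{1/2}<\infty .
\]
It need not be the symbol that generates the flow. The notations $\Gamma$, $k$, $K_t$ and $\nrm\cdot_\pm$ refer to this symbol. Implicit constants depend on it only through $\beta$, $\gamma(0)$ and the constants in (A1), (A2).

Fix a small $\ell>0$ and an integer $m$ with
\begin{equation}\label{eq:m}
\beta(m+2)<m-1 .
\end{equation}
Let $h$ be a smooth odd function with $h(y_2)=y_2$ for $|y_2|\le\ell/2$, $h>0$ on $(0,\ell)$, and $h(y_2)=(\ell-y_2)^m$ near $\ell$. We assume that
\begin{equation}\label{eq:bg}
\theta_0=y_1h(y_2)\quad\text{on }[-2\ell,2\ell]^2,\qquad\text{so that}\qquad X=h\rd_2-y_1h'\rd_1
\end{equation}
there. We use the last formula to define $X$ on functions on $\bbR^2$. Fix $T\le1/(2n)$ so small that $|\Phi_t(y)-y|\le\ell$ and $|D\Phi_t-I|\le\frac12$ for $t\le2T$. Let $\varphi_\lambda$ be as in \eqref{eq:p}, with $\supp g\subset(\frac12,1)^2$.

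\begin{proposition}\label{prop:sep}
There is $\psi\in C^1([0,T];H^{-2})$, supported in $[-\ell,\ell]^2$, such that $\psi(T)=0$ and
\begin{equation}\label{eq:sep1}
\nrm\psi_{H^{-2}}+\nrm{\rd_t\psi}_{H^{-2}}+\nrm{K_t\rd_t\psi-X\psi}_+\lesssim J .
\end{equation}
There are also constants $c_0,c_1>0$ such that, if $\lambda\ge2$ and $\int_{\lambda/2}^\infty\frac{\ud r}{r\gamma(r)}\le c_0$, then
\begin{equation}\label{eq:sep2}
\brk{\varphi_\lambda,\psi(0)}=c_1\lambda+O(J\gamma(\lambda)^{1/2}).
\end{equation}
\end{proposition}

We use the following cutoffs.
\begin{itemize}
\item $\zeta_1=\zeta_1(y_1)$ and $\zeta_2=\zeta_2(y_2)$ are supported in $(-\ell/2,\ell/2)$ and equal $1$ near $0$.
\item $\zeta_0\in C_c^\infty(-2\ell,2\ell)$ equals $1$ on $[-\ell,\ell]$.
\item $\zeta_*\in C_c^\infty((-4\ell,4\ell)^2)$ equals $1$ on $[-3\ell,3\ell]^2$, and $\tz=\zeta_*\circ\Phi_t$. Thus $\tz=1$ on $[-2\ell,2\ell]^2$.
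\end{itemize}

\subsection{Some symbolic calculus}

The principal symbol of $K_t$ is $\kappa(t,y,\xi)=k(D\Phi_t(y)^{-\top}\xi)$. For $(j,\alpha)$ as in \eqref{eq:flow} and every $\alpha'$,
\begin{equation}\label{eq:kappa}
\kappa\simeq k(\xi),\qquad|\rd_t^j\rd_y^\alpha\rd_\xi^{\alpha'}\kappa|\lesssim k(\xi)\brk\xi^{-|\alpha'|}.
\end{equation}
We redefine $\kappa$ for $t>T$ by composing with a smooth truncation of $t$, so that \eqref{eq:kappa} holds for all $t\ge0$. Introduce the frozen symbols
\[
\kappa^A=\kappa(t,0,\xi),\qquad\kappa^B=\kappa(t,(0,y_2),(\xi_1,0)),\qquad\kappa^C=\kappa^B|_{y_2=0}.
\]
Let $K^A,K^B,K^C$ be the corresponding operators on $\bbR^2$. The first is a Fourier multiplier. The other two act by multiplication after a Fourier transform in $y_1$ alone. Finally, put
\[
\mu=\brk{\xi_1},\qquad W_Y(\xi)=k(\xi_1)^{1/2}\mu^{-1}\brk{\xi_2},\qquad\nrm f_Y=\nrm{W_Y\widehat f}_{L^2}.
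\]
From $\gamma(\xi_1)\lesssim\gamma(\xi)\lesssim\gamma(\xi_1)\brk{\xi_2/\mu}$ and $\gamma(\xi_1)\lesssim\mu$, we obtain
\begin{equation}\label{eq:Y}
\brk\xi^{-2}+k(\xi)^{1/2}\mu^{-1}+\gamma(\xi)^{1/2}\mu^{-2}+\gamma(\xi)^{1/2}k(\xi_1)\min\{1,|\xi_2|/\mu\}\lesssim W_Y .
\end{equation}

For an amplitude $q(y,y',\xi)$, write $\Op(q)f(y)=(2\pi)^{-2}\iint e^{i(y-y')\cdot\xi}q\,f(y')\,\ud y'\ud\xi$.

\begin{lemma}\label{lem:bdd}
Suppose that $W(\xi)\lesssim\brk{\xi-\eta}^{5/2}W(\eta)$. Let $q$ depend on $\xi$ and on some of $y_1,y_2,y_1',y_2'$. Suppose that its $H^6$ norm in the latter variables is $O(k(\xi)^{1/2}W(\xi))$. Then $\nrm{\Op(q)f}_+\lesssim\nrm{W\widehat f}_{L^2}$.
\end{lemma}

\begin{proof}
Let $z=(\omega,\omega')$ be dual to the variables on which $q$ depends, with the other components set to zero. Then
\[
\brk{\Op(q)f,f'}=c\iint\widehat q(z,\xi)\,\widehat f(\xi-\omega')\,\widehat{f'}(-\xi-\omega)\,\ud z\,\ud\xi .
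\]
We have $k(\xi)^{1/2}W(\xi)\lesssim\brk z^3k(\xi+\omega)^{1/2}W(\xi-\omega')$. Put $F=W|\widehat f|$ and $F'=k^{1/2}|\widehat{f'}|$. The Cauchy--Schwarz inequality in $z$ bounds the pairing by
\[
C\int\Big(\int\brk\omega^{-3}\brk{\omega'}^{-3}F(\xi-\omega')^2F'(-\xi-\omega)^2\,\ud z\Big)^{1/2}\ud\xi .
\]
The inner integral factors. Cauchy--Schwarz in $\xi$ then gives the bound $C\nrm F_{L^2}\nrm{F'}_{L^2}$.
\end{proof}

The lemma applies to $W=\gamma^{1/2}$, $k^{1/2}$, $k^{1/2}\brk\xi^{-1}$ and $W_Y$. In particular, multiplication by $\zeta_1\tz$ is bounded in $\nrm\cdot_+$.

\begin{lemma}\label{lem:freeze}
Let $f$ be defined on $\bbR^2$ and supported in $\{|y_2|\le\ell\}$. For $0\le t\le T$,
\[
\nrm{K_t(\zeta_1f)-\zeta_1\tz Pf}_+\lesssim\nrm{\brk D^{-1}f}_-+\nrm{y_1f}_-+
\begin{cases}
\nrm{y_2f}_-&\text{if }P=K^A,\\
\nrm f_Y&\text{if }P=K^B,\\
\nrm{y_2f}_Y&\text{if }P=K^A+K^B-K^C.
\end{cases}
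\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the principal symbol.} Put $f_1=U_t^{-1}(\zeta_1f)$, so that $f_1=\zeta_*f_1$. By Lemmas~\ref{lem:cut} and~\ref{lem:tr}, we may replace $K_t(\zeta_1f)$ by $\tz\cdot(k(D)f_1)\circ\Phi_t$, where $k(D)$ acts on $\bbR^2$. The error is $O(\nrm{\brk D^{-1}f}_-)$.

We now use Kuranishi's change of variables (cf.\ \cite[Theorem 18.1.17]{H}). Write $\Phi_t(y)-\Phi_t(y')=G(y,y')(y-y')$, where $G$ is the average of $D\Phi_t$ over the segment from $y'$ to $y$. Then $|G-I|\le\frac12$, and
\[
(k(D)f_1)\circ\Phi_t=\Op\big(\zeta_1(y_1')\kappa^\sharp\big)f,\qquad\kappa^\sharp=\frac{k(G^{-\top}\xi)}{\det G}.
\]
On the diagonal $y=y'$ we have $\kappa^\sharp=\kappa$. Hence, by Taylor's formula,
\[
\zeta_1(y_1')\kappa^\sharp-\zeta_1(y_1)\kappa(t,y',\xi)=(y-y')\cdot q .
\]
Integration by parts in $\xi$ replaces $(y-y')\cdot q$ by $i\nabla_\xi\cdot q$. This amplitude and its $(y,y')$-derivatives up to order six are $O(k(\xi)\brk\xi^{-1})$. Multiply by $\tz(y)\zeta_0(y_1')\zeta_0(y_2')$ and apply Lemma~\ref{lem:bdd}. We obtain
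\[
\big\Vert K_t(\zeta_1f)-\zeta_1\tz\Op\big(\zeta_0(y_1')\kappa(t,y',\xi)\big)f\big\Vert_+\lesssim\nrm{\brk D^{-1}f}_- .
\]

\emph{Step 2: freezing.} All remaining amplitudes depend only on $(y',\xi)$. We drop the primes, and we may insert a factor $\zeta_0(y_2)$ freely. Write
\[
\zeta_0(y_1)\kappa=\kappa|_{y_1=0}+y_1q_1,\qquad\kappa|_{y_1=0}=\kappa^A+y_2q_2(y_2,\xi).
\]
The $H^6$ norms of $\zeta_0(y_2)q_1$ and $\zeta_0(y_2)q_2$ are $O(k(\xi))$; note that $q_1$ decays like $1/|y_1|$. Since $\Op(y_jq_j)f=\Op(q_j)(y_jf)$, Lemma~\ref{lem:bdd} gives the first case.

For the other two cases it remains to estimate the amplitudes
\[
\kappa|_{y_1=0}-\kappa^B\qquad\text{and}\qquad\kappa|_{y_1=0}-(\kappa^A+\kappa^B-\kappa^C)=y_2\big(q_2-q_2|_{\xi_2=0}\big).
\]
By \eqref{eq:kappa} and the mean value theorem in $\xi_2$, both $\kappa|_{y_1=0}-\kappa^B$ and $q_2-q_2|_{\xi_2=0}$ are
\[
O\big(k(\xi_1)\min\{1,|\xi_2|/\mu\}\big),
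\]
together with six $y_2$-derivatives. Now use \eqref{eq:Y} and Lemma~\ref{lem:bdd} with $W=W_Y$.
\end{proof}

We shall solve two transport equations. In both, physical time is an unknown along the characteristics, and we control it by the following observation.

\begin{lemma}\label{lem:ode}
Let $\rd_\tau\ttt=\mathsf k(\ttt,\tau,z)>0$ with $\ttt|_{\tau=0}=t\ge0$. Suppose that at $z=z_0$ the derivatives of $\mathsf k$ in $(\ttt,z)$ of order at most $n_0$ are $O(\mathsf k)$. Then, as long as $\ttt\le T$, the derivatives of $\ttt$ in $(t,z)$ of orders $1,\dots,n_0$ are $O(1)$ at $z_0$.
\end{lemma}

\begin{proof}
Differentiate the equation, and apply Gr\"onwall's inequality inductively, using $\int\mathsf k\,\ud\tau\le T$.
\end{proof}

We apply this lemma after rescaling each parameter by its natural size at $z_0$.

\subsection{Construction near the saddle}

For $\xi_2>0$ let $\xi(\tau)=(e^{-\tau}\xi_1,e^\tau\xi_2)$, and solve
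\[
\rd_\tau\ttt=\kappa^A(\ttt,\xi(\tau)),\qquad\ttt(0)=t .
\]
Since $k(\xi(\tau))\lesssim k(e^\tau\xi_2)$ and $J<\infty$, the limit $\ttt_\infty(t,\xi)$ exists and
\begin{equation}\label{eq:delay}
0<\ttt_\infty-t\lesssim\int_{\xi_2}^\infty\frac{\ud r}{r\gamma(r)} .
\end{equation}
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,T/2]$ and $\chi=0$ on $[T,\infty)$. Define
\[
A(t,\xi)=\chi(\ttt_\infty(t,\xi))\ \text{ for }\xi_2>0,\qquad A=0\ \text{ for }\xi_2\le0,\qquad\widehat{\psi^A}=A .
\]
Then $A=0$ for $t\ge T$.

If $0<\xi_2<1/\mu$, the trajectory stays in $\{|\xi|\le2\}$ for $\log\mu\le\tau\le\log(1/\xi_2)$. There $\kappa^A\simeq1$. Hence
\begin{equation}\label{eq:suppA}
\xi_2\gtrsim1/\mu\quad\text{on }\supp A .
\end{equation}
The function $A$ is constant along characteristics, so $\kappa^A\rd_tA=(\xi_1\rd_{\xi_1}-\xi_2\rd_{\xi_2})A$. That is,
\begin{equation}\label{eq:A}
K^A\rd_t\psi^A=(y_2\rd_2-y_1\rd_1)\psi^A .
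\end{equation}
We have $e^{-\tau}/\brk{\xi(\tau)}\le1/\brk\xi$ and $e^\tau/\brk{\xi(\tau)}\le1/\xi_2$. Therefore \eqref{eq:kappa} and Lemma~\ref{lem:ode} give
\begin{equation}\label{eq:dA}
|\rd_t^j\rd_{\xi_1}^i\rd_{\xi_2}^lA|\lesssim\brk\xi^{-i}\xi_2^{-l},\qquad i+j+l\le6 .
\end{equation}

Split $\psi^A=\psi^{in}+\psi^{out}$, where $\widehat{\psi^{in}}=\varrho(\xi_2/\mu)A$ and $\varrho\in C_c^\infty(\bbR)$ equals $1$ on $[-1,1]$. Both Fourier transforms satisfy \eqref{eq:dA}. On the support of $\widehat{\psi^{out}}$ we have $\xi_2\simeq\brk\xi$. Note that $\int k\brk\xi^{-2}\ud\xi\lesssim J^2$ and $\int\gamma\brk\xi^{-4}\ud\xi\lesssim1$. Plancherel's theorem now gives, for $\psi^\bullet\in\{\psi^{in},\psi^{out}\}$,
\begin{equation}\label{eq:A1}
\nrm{\brk D^{-1}\rd_t\psi^\bullet}_-+\nrm{y_1\rd_t\psi^\bullet}_-+\nrm{y_1^2\psi^\bullet}_+
+\nrm{y_2\rd_t\psi^{out}}_-+\nrm{y_2^2\psi^{out}}_+\lesssim J .
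\end{equation}
Using also \eqref{eq:suppA},
\begin{equation}\label{eq:A2}
\nrm{y_2\rd_t\psi^{in}}_Y^2\lesssim\int\frac{k(\xi_1)}{\mu^2}\int_{c/\mu}^{C\mu}\frac{\brk{\xi_2}^2}{\xi_2^2}\,\ud\xi_2\,\ud\xi_1\lesssim\int\frac{k(\xi_1)}\mu\,\ud\xi_1\lesssim J^2 .
\end{equation}

Let $a(t,y_2,\xi_1)$ be the Fourier transform of $\psi^{in}$ in $y_1$ alone, and put $d=|y_2|+\mu^{-1}$. We claim that
\begin{equation}\label{eq:a}
|\rd_t^j\rd_{\xi_1}^i\rd_2^la|\lesssim\mu^{-i}d^{-1-l},\qquad i+j+l\le4,\quad l\le1 .
\end{equation}
Indeed, consider the part of $a$ with $\xi_2\simeq\nu$. Integrating by parts $l+2$ times in $\xi_2$ and using \eqref{eq:dA}, we bound its contribution by $\mu^{-i}\nu^{1+l}\min\{1,(\nu|y_2|)^{-l-2}\}$. Summing over dyadic $\nu\lesssim\mu$ gives \eqref{eq:a}.

\subsection{Continuation along the stable manifold}

After the Fourier transform in $y_1$, the operator $X$ becomes $h\rd_2+h'(\xi_1\rd_{\xi_1}+1)$. We solve
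\begin{equation}\label{eq:b}
\kappa^B\rd_tb-h\rd_2b-h'(\xi_1\rd_{\xi_1}+1)b=F,\qquad F:=y_2\zeta_2'a-(\kappa^B-\kappa^C)\zeta_2\rd_ta ,
\end{equation}
with $b=0$ for $t\ge T$. The source $F$ vanishes for $t\ge T$ and for $|y_2|\ge\ell/2$. Since $\kappa^B-\kappa^C$ vanishes at $y_2=0$, \eqref{eq:kappa} and \eqref{eq:a} give
\begin{equation}\label{eq:F}
|\rd_t^j\rd_{\xi_1}^i\rd_2^lF|\lesssim\mu^{-i}d^{-l},\qquad i+j+l\le3,\quad l\le1 .
\end{equation}
For $|y_2|<\ell$, define $\mathsf y$, $\mathsf q$, $\ttt$ by
\[
\rd_\tau\mathsf y=-h(\mathsf y),\qquad\rd_\tau\mathsf q=-h'(\mathsf y)\mathsf q,\qquad\rd_\tau\ttt=\kappa^B(\ttt,\mathsf y,\mathsf q\xi_1),
\]
with initial values $y_2$, $1$, $t$. Thus $\mathsf q=h(\mathsf y)/h(y_2)$ when $y_2\ne0$. Equation \eqref{eq:b} says that $\rd_\tau[\mathsf q\,b(\ttt,\mathsf y,\mathsf q\xi_1)]=\mathsf qF$. It is therefore solved by
\begin{equation}\label{eq:bdef}
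b(t,y_2,\xi_1)=-\int_0^\infty\mathsf q\,F(\ttt,\mathsf y,\mathsf q\xi_1)\,\ud\tau .
\end{equation}
Put $b=0$ for $|y_2|\ge\ell$, and let $\psi^B$ be the inverse Fourier transform of $b$ in $\xi_1$.

\begin{lemma}\label{lem:b}
For each $\xi_1$, the function $b$ vanishes near $y_2=\pm\ell$. In particular, \eqref{eq:b} holds for all $y_2$. Moreover,
\begin{equation}\label{eq:B}
\nrm{\brk{D_1}^iy_1^i\rd_t^j\psi^B}_Y\lesssim J,\qquad i+j\le2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The region $|y_2|\le\ell/2$.} Here $\mathsf y=e^{-\tau}y_2$ and $\mathsf q=e^{-\tau}$. We have
\[
e^{-\tau}/\brk{e^{-\tau}\xi_1}\le\mu^{-1},\qquad e^{-\tau}|y_2|+\brk{e^{-\tau}\xi_1}^{-1}\ge e^{-\tau}d .
\]
By the first inequality and Lemma~\ref{lem:ode}, the derivatives $\mu^i\rd_t^j\rd_{\xi_1}^i\rd_2^l\ttt$ of orders one to three are bounded while $\ttt\le T$. By both inequalities and \eqref{eq:F}, the function $F(\ttt,\mathsf y,\mathsf q\xi_1)$ satisfies the bounds \eqref{eq:F}, uniformly in $\tau$. Integrating against $e^{-\tau}\ud\tau$,
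\begin{equation}\label{eq:bin}
|\rd_t^j\rd_{\xi_1}^i\rd_2^lb|\lesssim\mu^{-i}d^{-l},\qquad i+j+l\le3,\quad l\le1 .
\end{equation}

\emph{The region $\ell/2\le|y_2|<\ell$.} Put $r=\ell-|y_2|$, so that $|h|\simeq r^m$ and $|h'|\lesssim r^{m-1}$. Let $\ttt^*$ be the value of $\ttt$ when $\mathsf y$ reaches $y^*=\pm\ell/2$. Since $F$ vanishes in this region,
\begin{equation}\label{eq:bout}
b(t,y_2,\xi_1)=\mathsf q^*b(\ttt^*,y^*,\mathsf q^*\xi_1),\qquad\mathsf q^*=h(y^*)/h(y_2)\simeq r^{-m}.
\end{equation}
This vanishes unless $\ttt^*\le T$. Suppose that $r\le\ell/4$. While $\ell-|\mathsf y|$ increases from $r$ to $2r$, we have $\mathsf q\simeq1$, and $\tau$ increases by an amount comparable to $r^{1-m}$. So $\ttt^*-t\gtrsim k(\xi_1)r^{1-m}$. It follows that
\begin{equation}\label{eq:suppb}
k(\xi_1)\lesssim r^{m-1}\quad\text{on }\supp b,
\end{equation}
the case $r\ge\ell/4$ being trivial. This proves the first assertion.

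On this support, $\mathsf q/\brk{\mathsf q\xi_1}\lesssim\mu^{-1}$ along the whole path. This is clear for $|\xi_1|\ge1$. For $|\xi_1|\le1$ it holds because \eqref{eq:suppb} gives $r\gtrsim1$, and hence $\mathsf q\lesssim1$. Applying Lemma~\ref{lem:ode} with $y_2$ fixed, we deduce from \eqref{eq:bin} and \eqref{eq:bout} that
\[
|\rd_t^j\rd_{\xi_1}^ib|\lesssim\mu^{-i}r^{-m},\qquad i+j\le3 .
\]
The $y_2$-derivative is obtained from the equation $h\rd_2b=\kappa^B\rd_tb-h'(\xi_1\rd_{\xi_1}+1)b$. By \eqref{eq:suppb},
\[
|\rd_t^j\rd_{\xi_1}^i\rd_2b|\lesssim\mu^{-i}r^{-m}\big(k(\xi_1)r^{-m}+r^{-1}\big)\lesssim\mu^{-i}r^{-m-1},\qquad i+j\le2 .
\]

\emph{Conclusion.} Combining the two regions and using \eqref{eq:suppb} again,
\[
\nrm{\mu^i\rd_t^j\rd_{\xi_1}^ib}_{H^1_{y_2}}^2\lesssim\mu+\gamma(\xi_1)^{\frac{2m+1}{m-1}},\qquad i+j\le2 .
\]
Multiply by $k(\xi_1)\mu^{-2}$ and integrate in $\xi_1$. The first term gives $O(J^2)$. The second gives at most $C\int\mu^{-2+\beta(m+2)/(m-1)}\,\ud\xi_1$, which is finite by \eqref{eq:m}.
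\end{proof}

By \eqref{eq:Y} and \eqref{eq:B},
\begin{equation}\label{eq:B1}
\nrm{\rd_t\psi^B}_Y+\nrm{\brk D^{-1}\rd_t\psi^B}_-+\nrm{y_1\rd_t\psi^B}_-+\nrm{y_1^2\psi^B}_+\lesssim J .
\end{equation}

\subsection{Error estimate and proof of Proposition~\ref{prop:sep}}

Set
\[
\Psi=\zeta_2\psi^A+\psi^B,\qquad\psi=\zeta_1\Psi .
\]
The support property and $\psi(T)=0$ are clear. By \eqref{eq:dA}, \eqref{eq:Y} and \eqref{eq:B}, the functions $\rd_t^j\psi$ with $j\le2$ are $O(J)$ in $H^{-2}$.

Write $O_+(J)$ for any term that is $O(J)$ in $\nrm\cdot_+$. Apply the three cases of Lemma~\ref{lem:freeze} to $\zeta_2\rd_t\psi^{out}$, $\rd_t\psi^B$ and $\zeta_2\rd_t\psi^{in}$, in this order. By \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:B1},
\begin{equation}\label{eq:sum}
K_t\rd_t\psi=\zeta_1\tz\Big[K^A\zeta_2\rd_t\psi^A+(K^B-K^C)\zeta_2\rd_t\psi^{in}+K^B\rd_t\psi^B\Big]+O_+(J).
\end{equation}
On $\supp\zeta_2$ we have $X=y_2\rd_2-y_1\rd_1$. Hence \eqref{eq:cut}, \eqref{eq:A} and \eqref{eq:A1} give
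\[
K^A\zeta_2\rd_t\psi^A=\zeta_2X\psi^A+O_+(J)=X(\zeta_2\psi^A)-y_2\zeta_2'\psi^{in}+O_+(J).
\]
In the last step we used $y_2\zeta_2'\psi^{out}=(\zeta_2'/y_2)\,y_2^2\psi^{out}=O_+(J)$. By \eqref{eq:b},
\[
K^B\rd_t\psi^B=X\psi^B+y_2\zeta_2'\psi^{in}-(K^B-K^C)\zeta_2\rd_t\psi^{in}.
\]
The bracket in \eqref{eq:sum} therefore equals $X\Psi+O_+(J)$. Since $\Psi$ is supported in $\{|y_2|\le\ell\}$,
\[
\zeta_1\tz X\Psi=\zeta_1X\Psi=X\psi+(h'\zeta_1'/y_1)\,y_1^2\Psi=X\psi+O_+(J),
\]
again by \eqref{eq:A1} and \eqref{eq:B1}. This proves \eqref{eq:sep1}.

To prove \eqref{eq:sep2}, note that $p_\lambda$ concentrates at the origin. Removing the cutoffs $\zeta,\zeta_1,\zeta_2$ changes it by $O(1)$ in $H^2$, so
\[
\brk{\varphi_\lambda,\psi(0)}=\brk{\Re p_\lambda,\psi^A(0)}+\brk{\Re p_\lambda,\psi^B(0)}+O(J).
\]
If $c_0$ is small, \eqref{eq:delay} shows that $A(0,\xi)=1$ for $\xi_2\ge\lambda/2$. Also $A=0$ for $\xi_2\le0$. The first term therefore equals $c_1\lambda$, where $c_1=\frac12(2\pi)^{-2}\int g>0$. On the Fourier support of $\Re p_\lambda$ we have $W_Y\simeq\gamma(\lambda)^{-1/2}$. By \eqref{eq:B}, the second term is $O(J\gamma(\lambda)^{1/2})$. \qed

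\section{Proof of illposedness}\label{sec:pf}

\subsection{Reduction by Baire's theorem}

Let $\calX$ be the space of data in Theorem~\ref{thm:A} (where $s'=s$) or in Theorem~\ref{thm:B}. The data with a local $H^{s'}$ solution form the set $\bigcup_n(E_n\cap\calX)$.

Each $E_n\cap\calX$ is closed. Indeed, if data in $E_n$ converge in $\calX$, then by \eqref{eq:stab} their solutions converge in $C([0,1/n];L^2)$. They are bounded in $H^{s'}$, so they converge in every lower Sobolev norm. The limit is a solution with the same bound.

By Baire's theorem, it suffices to find a dense set of $\theta_0\in\calX$ with the property
\begin{equation}\label{eq:P}
\theta_0\text{ is not an interior point of }E_n\cap\calX\text{ for any }n .
\end{equation}
If $\theta(t)$ solves \eqref{eq:sqg} and $c>0$, then $c\,\theta(ct)$ also solves it. So \eqref{eq:P} is unchanged when $\theta_0$ is multiplied by a positive constant.

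We use the following observation when $O$ is as in Theorem~\ref{thm:B}. Let $\theta_*$ belong to $C_c^\infty(O)$, or to $\mathcal D^\sigma(O)$ in the Gevrey case. Since $O$ is not compact, $\theta_*$ vanishes on a small square in $O$, whose center we take as the origin. Inside this square we may add an arbitrarily small positive multiple of any fixed cut-off profile of the same class. It therefore suffices to prove \eqref{eq:P} for data that agree with the profile near the origin. We take the cutoff $\zeta$ in \eqref{eq:p} in the same class and supported where they agree. Then $\varphi_\lambda\in\calX$.

\subsection{Proof of Theorem~\ref{thm:A}}

Smooth functions with a nondegenerate saddle point are dense in $H^s(\Omega)$. If $\Omega$ is not compact, this follows from the observation above, with $O=\Omega$ and the profile $y_1y_2$. On $\bbT^2$, Morse functions are dense, and each has a saddle because the Euler characteristic is zero.

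Let $\theta_0$ be such a function, with the saddle at the origin. Suppose that it is interior to $E_n$. Then there is $c>0$, independent of $g$, such that $\theta_0+c\lambda^{-s}\varphi_\lambda\in E_n$ for all large $\lambda$. Lemma~\ref{lem:saddle} and Proposition~\ref{prop:test} give $c\le C_*M^{\beta/2-s}$ for every $M$. This is impossible. \qed

\subsection{Proof of Theorem~\ref{thm:B}(i) and (ii)}

Use the profile $-\frac12y_2^2$, and suppose that $\theta_0$ is interior to $E_n\cap\calX$.

In case (ii), Lemma~\ref{lem:shear} and Proposition~\ref{prop:test} show that, for $\lambda$ large, $\theta_0+\epsilon\varphi_\lambda\notin E_n$ for every $\epsilon\ne0$. This is a contradiction.

In case (i), choose $0<\vartheta'<\vartheta<\frac12$, with $\vartheta'>1/\sigma$ in the Gevrey case. Put $\epsilon=\exp(-\lambda^{\vartheta'})$. The Leibniz rule and the inequality $(4\lambda)^j\le(j!)^\sigma\exp(C\lambda^{1/\sigma})$ give
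\[
\nrm{\varphi_\lambda}_{G_0^\sigma}\lesssim\exp(C'\lambda^{1/\sigma}).
\]
Hence $\epsilon\varphi_\lambda\to0$ in $\calX$, in both the Sobolev and the Gevrey case. Lemma~\ref{lem:shear} and Proposition~\ref{prop:test} then give
\[
\exp(-\lambda^{\vartheta'})\le C_*\exp\big(-(s'-\tfrac\beta2)\lambda^\vartheta\big),
\]
which fails for large $\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:B}(iii) and (iv)}

Here $\gamma$ is again the symbol in \eqref{eq:sqg}. For $1\le\Lambda\le\infty$ put
\[
\widetilde\gamma(\xi)=\gamma(\xi)\brk{\xi/\Lambda}^{(1-\beta)/2},
\]
with $\widetilde\gamma=\gamma$ if $\Lambda=\infty$. These symbols satisfy (A1) and (A2) with the exponent $\frac{1+\beta}2<1$, uniformly in $\Lambda$. Choose $m$ as in \eqref{eq:m} for this exponent, and use the profile \eqref{eq:bg}. The function $h$ can be glued together with cutoffs from $\mathcal D^\sigma$, so the profile is admissible in the Gevrey case too.

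Suppose that $\theta_0$ is interior to $E_n\cap\calX$. Take $\Lambda<\infty$ in case (iii) and $\Lambda=\infty$ in case (iv). Let $\psi$, $J$ and $\widetilde K_t=U_t\widetilde\Gamma^{-1}U_t^{-1}$ be given by Proposition~\ref{prop:sep} for $\widetilde\gamma$. Suppose that $\theta_0+\epsilon\varphi_\lambda\in E_n$, with $\epsilon>0$ and $\lambda\le\Lambda$. The right side of \eqref{eq:id} consists of three terms.

First, since $\widetilde\gamma\ge\gamma$, \eqref{eq:sep1} and \eqref{eq:stab} give
\[
|\brk{U_t\Gamma\phi,\widetilde K_t\rd_t\psi-X\psi}|\lesssim J\nrm\phi_+\lesssim J\epsilon\gamma(\lambda)^{1/2}.
\]
Second, since $0\le1-\gamma/\widetilde\gamma\lesssim|\xi|^2/\Lambda^2$,
\[
|\brk{U_t\Gamma\phi,(K_t-\widetilde K_t)\rd_t\psi}|=|\brk{U_t(1-\Gamma\widetilde\Gamma^{-1})\phi,\rd_t\psi}|\lesssim J\Lambda^{-2}\nrm\phi_{H^4}\lesssim J\Lambda^{-2}.
\]
Third, $\nrm N_{H^2}\lesssim\nrm\phi_{H^4}^2\le\nrm\phi_{L^2}\nrm\phi_{H^8}$, so
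\[
|\brk{U_tN,\psi}|\lesssim J\epsilon\gamma(\lambda)^{1/2}.
\]
Recall that $\psi(T)=0$, and note that $\widetilde\gamma(\lambda)\simeq\gamma(\lambda)$. Combining these bounds with \eqref{eq:sep2}, we obtain
\begin{equation}\label{eq:final}
\lambda\lesssim J\big(\gamma(\lambda)^{1/2}+\epsilon^{-1}\Lambda^{-2}\big),\qquad\text{provided that}\quad\int_{\lambda/2}^\infty\frac{\ud r}{r\widetilde\gamma(r)}\le c_0 .
\end{equation}
The constants do not depend on $\lambda$, $\Lambda$ or $\epsilon$.

In case (iv), $J$ is fixed and the proviso holds for all large $\lambda$. For each such $\lambda$, take $\epsilon$ so small that $\theta_0+\epsilon\varphi_\lambda\in E_n$. Then \eqref{eq:final} gives $\lambda\lesssim\gamma(\lambda)^{1/2}\lesssim\lambda^{1/2}$, which is false for large $\lambda$.

In case (iii), every neighborhood of $\theta_0$ in $\calX$ contains the intersection of $\calX$ with a ball of some finite-order Sobolev space. So there is $L\ge1$ such that $\theta_0+\lambda^{-L}\varphi_\lambda\in E_n$ for all large $\lambda$. Take $\epsilon=\lambda^{-L}$ and $\Lambda=\lambda^L$. Then
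\[
J^2\lesssim L\log\lambda,\qquad\int_{\lambda/2}^\infty\frac{\ud r}{r\widetilde\gamma(r)}\lesssim\frac{L\log\lambda}{\gamma(\lambda)}\to0 .
\]
Now \eqref{eq:final} gives $\lambda\lesssim(L\lambda\log\lambda)^{1/2}$, which is again false for large $\lambda$. This proves \eqref{eq:P} and completes the proof. \qed

\end{document}
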